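\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\newtheorem*{exs*}{Examples}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\hD}{\hat{\mathcal D}}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Index}{\operatorname{Index}}
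\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title[Elliptic boundary conditions in $KK$-theory]{The noncommutative Atiyah--Patodi--Singer theorem for elliptic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\subset A$ be $C^*$-algebras and $(X,\D)$ an odd unbounded Kasparov $A$-$B$-module. We show that every elliptic boundary condition for $\p_t+\D$ which commutes with $F$ defines a class in $KK(M(F,A),B)$, where $M(F,A)$ is the mapping cone, and we compute this class. In particular, the index theorem of Carey, Phillips and Rennie holds without its spectral and commutation hypotheses, and for the whole Grassmannian of boundary conditions. When there is a conditional expectation of $A$ onto $F$, every element of $KK(M(F,A),B)$ is the class of such a boundary problem. Conditions of spectral type do not suffice for this.
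\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the $KK$-class of a boundary value problem on a noncommutative half-cylinder. Carey, Phillips and Rennie \cite{CPR} constructed such a class for the Atiyah--Patodi--Singer (APS) condition and evaluated it on certain elements of $K$-theory. We construct it for every elliptic boundary projection, and determine the class itself.

The commutative case shows what is involved. Let $\D$ be a Dirac operator on a closed manifold $N$ of odd dimension. On $N\times\R_+$ consider
\begin{equation}\label{eq:bvp}
\hD=\begin{pmatrix}0&-\p_t+\D\\ \p_t+\D&0\end{pmatrix},
\qquad P\xi_1(0)=0,\quad (1-P)\xi_2(0)=0,
\end{equation}
where $P$ is a projection. A function on the cylinder preserves the boundary condition when its boundary value commutes with $P$. For the non-negative spectral projection used in \cite{APS}, this leads to functions which are constant on the boundary, and the resulting $K$-homology class computes spectral flow. Other boundary conditions commute with larger subalgebras of $C(N)$, and local ones commute with all of it. They give classes over larger algebras, and these classes depend on $P$ as well as on $\D$.

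Now let $F\subset A$ be separable $C^*$-algebras and let $(X,\D)$ be an odd unbounded Kasparov $A$-$B$-module. The functions on the cylinder with boundary value in $F$ form the mapping cone
\[
M(F,A)=\{g\in C_0(\R_+,A): g(0)\in F\},\qquad \R_+=[0,\infty).
\]
Following Putnam \cite{Put}, its $K_0$-group is described by partial isometries $v$ over $A$ with $v^*v$ and $vv^*$ over $F$. Write $[\hD_P]$ for the class of \eqref{eq:bvp}. Theorem 5.1 of \cite{CPR} is the formula
\begin{equation}\label{eq:CPR}
\la[v],[\hD_P]\ra=-\Index\big(PvP:v^*vP(X)\to vv^*P(X)\big).
\end{equation}
It is proved there for $B=F$ and $\overline{AF}=A$, under the following hypotheses: $\D$ has discrete spectrum, $\D$ commutes with $F$, $P$ is the non-negative spectral projection, and both $P$ and the kernel projection of $\D$ commute with $v\D v^*$ and $v^*\D v$. That paper leaves open whether the last hypothesis can be relaxed, and sets aside boundary conditions parametrised by a Grassmannian.

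We call a projection $P$ \emph{elliptic} if $2P-1+\D(1+\D^2)^{-1/2}$ is invertible. Spectral projections, spectral sections, the Grassmannian and chiral conditions are all elliptic. An elliptic $P$ need not preserve the domain of $\D$, and need not commute with $A$ modulo compact operators. Our results are as follows.

\begin{enumerate}
\item For every $(X,\D)$ and every elliptic $P$ commuting with $F$, problem \eqref{eq:bvp} is self-adjoint and regular and defines $[\hD_P]\in KK(M(F,A),B)$. The projection $P$ determines an explicit splitting $\sigma_P$ over $F$ of the Toeplitz extension $\tau_\D$ of $A$, and
\[
[\hD_P]=-[\tau_\D,\sigma_P]\qquad\text{in }KK(M(F,A),B).
\]
This is the main theorem, Theorem \ref{thm:main}. It gives an index formula for all $v$. The formula is \eqref{eq:CPR} whenever $P$ commutes with $A$ modulo compact operators, so none of the hypotheses listed after \eqref{eq:CPR} is needed.
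\item If there is a conditional expectation $A\to F$, then every element of $KK(M(F,A),B)$ has the form $[\hD_P]$ (Theorem \ref{thm:onto}). This is false if only Grassmannian conditions are allowed, already for the Hopf fibration (Proposition \ref{prop:hopf}).
\item The APS class of a Cuntz--Pimsner algebra is a $KK$-equivalence, with no bootstrap hypothesis (Corollary \ref{cor:CP}).
\end{enumerate}

The construction of \cite{CPR} was made equivariant for circle actions in \cite{CNNR}. Arici and Rennie \cite{AR} applied it to Cuntz--Pimsner algebras. They proved that the APS class induces an isomorphism on $K$-theory, and is a $KK$-equivalence if the coefficient algebra is in the bootstrap class. Both papers use operators with discrete spectrum and the spectral boundary condition. When there is no left action to keep track of, APS indices and spectral flow are understood in great generality: see \cite{MP,LP,W,DR}, and recently \cite{BCDR} and \cite[Section 10]{DGM}. The invariants obtained there lie in the $K$-theory of the coefficient algebra. It is also known that suitable self-adjoint boundary conditions define classes over the algebra preserving the domain; see \cite[Section 2.2.2]{FGMR} and, for manifolds, Engel and Lyko \cite{EL}. The latter show that the class depends on the condition, and mention formulas of Agranovich--Dynin type as a possible application. Theorem \ref{thm:main} computes the class for a product half-cylinder, and Corollary \ref{cor:AD} is such a formula.

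Several ideas are borrowed. The description of ellipticity by Fredholm pairs of projections is classical \cite{BW,BL,BB}. Our formula for the resolvent is of Krein type, as in the theory of boundary triples \cite{BGP}. Extensions which split over a subalgebra were studied as cycles for relative $K$-homology by Manuilov and Thomsen \cite{MT}. We attach $KK$-classes to them using the excision theorem of Cuntz and Skandalis \cite{CS}.

The paper is arranged as follows. Section \ref{sec:kas} introduces elliptic projections, and Section \ref{sec:cone} defines $[\tau,\sigma]$ and computes its pairing with $K$-theory. Section \ref{sec:bc} contains the analysis. Its main point is an estimate of the essential norm of a commutator with the bounded transform of $\hD_P$, in terms of the boundary value alone. This lets us enlarge the mapping cone by compact operators. In Section \ref{sec:main} excision then reduces the main theorem to the case $\D=-1$, so that no differential equation involving $v$ has to be solved. Section \ref{sec:app} gives the applications.

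\section{Kasparov modules and elliptic projections}\label{sec:kas}

Throughout, $F\subset A$ and $B$ are separable $C^*$-algebras, and Hilbert modules are countably generated. We write $\LL(X)$ and $\K(X)$ for the adjointable and compact operators, $\dot T$ for the image of $T$ in $\QQ(X)=\LL(X)/\K(X)$, and $T\equiv T'$ when $T-T'$ is compact. The algebra $A^\sim$ is $A$ with a new unit adjoined, and homomorphisms are extended to it unitally. General references are \cite{Bl,L}.

Let $\D$ be a self-adjoint regular operator on a Hilbert $B$-module $X$, and put
\[
\Delta=(1+\D^2)^{-1/2},\qquad G=\D\Delta,\qquad \chi=\tfrac12(1+G),\qquad c=\chi^{1/2},\qquad s=(1-\chi)^{1/2}.
\]
Thus $1-G^2=\Delta^2$ and $2cs=\Delta$. Let $\mathcal A_\D$ be the $*$-algebra of those $a\in\LL(X)$ such that $a$ and $a^*$ preserve $\dom\D$, have bounded commutator with $\D$, and $a\Delta$, $a^*\Delta$ are compact. Its norm closure $\fA_\D$ contains $\K(X)$, since $\mathcal A_\D$ contains the rank one operators formed from $\dom\D$.

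Given a representation $\phi:A\to\LL(X)$, the pair $(X,\D)$ is an \emph{odd unbounded Kasparov $A$-$B$-module} if $\phi$ maps a dense $*$-subalgebra of $A$ into $\mathcal A_\D$. We usually omit $\phi$. Then $[G,a]$ and $a(\chi^2-\chi)$ are compact for all $a\in A$ \cite{BJ}. Hence
\[
\tau_\D:A\to\QQ(X),\qquad \tau_\D(a)=\dot\chi\dot a,
\]
is a $*$-homomorphism. It has the completely positive lift $a\mapsto cac$.

\begin{defn}
Let $P\in\LL(X)$ be a projection and put $V=2P-1$. We say that $P$ is \textbf{elliptic} for $\D$ if $V+G$ is invertible.
\end{defn}

Let $\NN$ be the norm closure of $\LL(X)\Delta$. This left ideal contains $\K(X)$, and contains $f(\D)$ for $f\in C_0(\R)$.

\begin{lemma}\label{lem:ell}
\begin{enumerate}
\item If $T(V+G)-1\in\NN$ for some $T\in\LL(X)$, then $P$ is elliptic.
\item If $P$ is elliptic, there is a constant $\kappa$ such that $\|(V+z(\D))^{-1}\|\le\kappa$ for every continuous function $z$ with $z(\lambda)$ between $0$ and $\lambda(1+\lambda^2)^{-1/2}$ for all $\lambda$.
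\item If $P$ is elliptic, then $L_P=cP+s(1-P)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
An adjointable operator is invertible if it and its adjoint are bounded below. Let $Z$ be a self-adjoint contraction and $\|x\|=1$. From
$\la x|(1-Z^2)x\ra=\la(V+Z)x|Vx\ra-\la Zx|(V+Z)x\ra$ we get
\begin{equation}\label{eq:key}
\|(1-Z^2)^{1/2}x\|^2\le2\|(V+Z)x\|.
\end{equation}

(1) Suppose $\|x_n\|=1$ and $(V+G)x_n\to0$. By \eqref{eq:key}, $\Delta x_n\to0$, so $kx_n\to0$ for all $k\in\NN$. The hypothesis now gives $x_n\to0$, a contradiction.

(2) We have $|\lambda(1+\lambda^2)^{-1/2}-z|\le1-|z|\le(1-z^2)^{1/2}$. So if $\|x\|=1$ and $\epsilon=\|(V+z(\D))x\|$, then \eqref{eq:key} gives $\|(V+G)x\|\le\epsilon+\sqrt{2\epsilon}$. This bounds $\epsilon$ from below, independently of $z$ and $x$.

(3) Suppose $\|x_n\|=1$ and $(V+G\pm i\Delta)x_n\to0$. The imaginary part of the inner product with $x_n$ shows that $\Delta^{1/2}x_n\to0$. Then $(V+G)x_n\to0$, which is impossible. So $V+G+i\Delta$ is invertible. Finally,
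\[
(c+is)\,L_P\,(P-i(1-P))=\tfrac12(V+G+i\Delta)V,
\]
and the outer factors on the left are unitary.
\end{proof}

\begin{exs*}
(a) Define the \textbf{Grassmannian} $\operatorname{Gr}(\D)$ to be the set of projections with $V-G\in\NN$. These are elliptic, by (1) with $T=V/2$. They commute with $A$ modulo compact operators, because $(V-G)a$ is compact. The Grassmannian contains the spectral projection at any gap in the spectrum, all spectral sections \cite{MP,LP}, and all projections differing compactly from these.

(b) If $V+G$ is Fredholm then $P$ is elliptic, again by (1). For a Dirac operator on a closed manifold, ellipticity thus says precisely that $P$ and the APS projection form a Fredholm pair.

(c) If $V$ anticommutes with $G$, then $(V+G)^2=1+G^2$ and $P$ is elliptic. This covers the chiral conditions.
\end{exs*}

For elliptic $P$ let $U_P=L_P|L_P|^{-1}$, a unitary. If $P$ commutes with $G$ then $U_P=1$. The operator $h=P\chi P+(1-P)(1-\chi)(1-P)$ is the diagonal part of $L_P^*L_P$, so it is positive and invertible.

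\begin{lemma}\label{lem:split}
Let $(X,\D)$ be an odd unbounded Kasparov $A$-$B$-module, and let $P$ be elliptic and commute with $F$. Then
\[
\sigma_P(f)=U_PPfU_P^*,\qquad f\in F,
\]
is a $*$-homomorphism lifting $\tau_\D|_F$. Moreover $U_PPf\equiv\chi Ph^{-1/2}f$.
\end{lemma}

\begin{proof}
Let $\mathcal C=C^*(1,P,G)$ and let $\mathcal I$ be the ideal generated by $1-G^2$. Every $f\in F$ commutes with $\mathcal C$ modulo compact operators, and therefore $\mathcal If\subset\K(X)$. In $\mathcal C/\mathcal I$ the element $\chi$ is a projection, $L_P=\chi P+(1-\chi)(1-P)$ and $L_P^*L_P=h$. Hence $U_PP=\chi Ph^{-1/2}=\chi U_P$ modulo $\mathcal I$. Both claims follow.
\end{proof}

\section{Relative extensions and the $K$-theory of the mapping cone}\label{sec:cone}

\subsection{The class of a relative extension}

We use the exact sequences of $KK$-theory in the following form \cite{CS}, \cite[Section 19.5]{Bl}.

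\medskip\noindent\textbf{Excision.} \emph{If an exact sequence $0\to I\to N\to C_0(\R_+,A)\to0$ of separable $C^*$-algebras has a completely positive contractive section, then $I\to N$ is a $KK$-equivalence.}
\medskip

This holds because $C_0(\R_+,A)$ is contractible. Let $Y$ be a Hilbert $B$-module, and let $\tau:A\to\QQ(Y)$ be a $*$-homomorphism with a completely positive contractive lift. Put
\[
C_\tau=\{(T,g)\in\LL(Y)\oplus C_0(\R_+,A):\dot T=\tau(g(0))\}.
\]
Excision applies to the ideal $\K(Y)\subset C_\tau$. So there is a unique $\epsilon_\tau\in KK(C_\tau,B)$ whose restriction to $\K(Y)$ is the class $[Y]$ of the bimodule $Y$.

\begin{defn}[compare \cite{MT}]
A \textbf{relative extension} is a pair $(\tau,\sigma)$, with $\tau$ as above and $\sigma:F\to\LL(Y)$ a $*$-homomorphism lifting $\tau|_F$. Its class $[\tau,\sigma]\in KK(M(F,A),B)$ is the pull-back of $\epsilon_\tau$ along
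\[
M(F,A)\to C_\tau,\qquad g\mapsto(\sigma(g(0)),g).
\]
\end{defn}

Let $\ev:M(F,A)\to F$ be evaluation at $0$. Two representations $\sigma,\sigma'$ of $F$ on $Y$ which agree modulo compact operators define a class $[\sigma,\sigma']\in KK(F,B)$. It is represented by $Y\oplus Y$, with $\sigma$ on the even part, $\sigma'$ on the odd part, and the flip as operator.

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item $[\tau\oplus\tau',\sigma\oplus\sigma']=[\tau,\sigma]+[\tau',\sigma']$.
\item If $\sigma$ extends to a representation of $A$ lifting $\tau$, then $[\tau,\sigma]=0$.
\item $[\tau,\sigma]-[\tau,\sigma']=\ev^*[\sigma,\sigma']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the algebra of triples $(T,T',g)$ with $(T,g)\in C_\tau$ and $(T',g)\in C_{\tau'}$. Pull back $\epsilon_{\tau\oplus\tau'}$, $\epsilon_\tau$ and $\epsilon_{\tau'}$ to $N$. The first is the sum of the other two on the ideal $\K(Y)\oplus\K(Y')$, and hence on $N$ by excision. This gives (1). When $\tau'=\tau$, the same argument shows that the difference of the last two is the class of the pair of representations $(T,T',g)\mapsto T$ and $(T,T',g)\mapsto T'$. This gives (3). In (2) the map $M(F,A)\to C_\tau$ factors through $C_0(\R_+,A)$.
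\end{proof}

\subsection{The pairing with partial isometries}

Let $v\in M_k(A)$ be a partial isometry with $p=v^*v$ and $q=vv^*$ in $M_k(F)$. As in \cite{Put,CPR}, its class in $K_0(M(F,A))$ is
\[
[v]=[e_v]-\left[\begin{pmatrix}1&0\\0&0\end{pmatrix}\right],\qquad
e_v(t)=\begin{pmatrix}1-\frac{1}{1+t^2}q&\frac{-it}{1+t^2}v\\[2pt] \frac{it}{1+t^2}v^*&\frac1{1+t^2}p\end{pmatrix}.
\]
By excision, $M(F,A)\subset M(F^\sim,A^\sim)$ is a $KK$-equivalence. So $[v]\in K_0(M(F,A))$ is also defined when $v\in M_k(A^\sim)$ and $p,q\in M_k(F^\sim)$. From now on we suppress matrix amplifications.

\begin{prop}\label{prop:index}
For any such $v$ and any lift $T_v$ of $\tau(v)$,
\[
\la[v],[\tau,\sigma]\ra=\Index\big(\sigma(q)T_v:\sigma(p)Y\to\sigma(q)Y\big)\in K_0(B).
\]
\end{prop}

\begin{proof}
The class of the unitised relative extension restricts to $[\tau,\sigma]$, so we may assume $v\in M_k(A)$.

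A projection over $C_\tau^\sim$ is a pair $(T,g)$, where $T$ is a projection over $\LL(Y)$, $g$ is a path of projections over $A^\sim$ on $[0,\infty]$, $g(\infty)$ is scalar, and $\dot T=\tau(g(0))$. Choose a path of unitaries $u$ over $A^\sim$ with $u(0)=1$ and $g(t)=u(t)g(0)u(t)^*$. Choose a lift $\tilde u$ of $\tau(u(\infty))$, and put
\[
\operatorname{ind}(T,g)=\Index\big(g(\infty)\tilde u:TY\to g(\infty)Y\big).
\]
The operator is Fredholm because $u(\infty)$ intertwines $g(0)$ and $g(\infty)$. If $u'$ is another choice of path, then $u(\infty)u(t)^*u'(t)$ joins $u(\infty)$ to $u'(\infty)$ through such intertwiners. So the index does not depend on the choices. If $(T,g)$ is conjugated by a unitary $(W,w)$, we may use the path $w(t)u(t)w(0)^*$, and the operator is only multiplied by unitaries. Since $\operatorname{ind}$ is additive, it defines a homomorphism $K_0(C_\tau)\to K_0(B)$.

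For projections over $\K(Y)^\sim$ the path $g$ is constant. Then $\operatorname{ind}(T,g)$ is the relative index of $T$ and $g(\infty)$, which is the pairing of $[T]-[g(\infty)]$ with $[Y]$. By excision, $\operatorname{ind}$ is therefore the pairing with $\epsilon_\tau$.

For $g=e_v$ we have $T=\sigma((1-q)\oplus p)$, and we may take
\[
u(t)=\exp\left(-i\arctan(t)\begin{pmatrix}0&v\\v^*&0\end{pmatrix}\right),\qquad
u(\infty)=\begin{pmatrix}1-q&-iv\\-iv^*&1-p\end{pmatrix}.
\]
Modulo compact operators, the resulting map $\sigma(1-q)Y\oplus\sigma(p)Y\to Y$ is $(x,y)\mapsto x-i\sigma(q)T_vy$. It has the stated index.
\end{proof}

\section{Elliptic boundary conditions and Kasparov modules for the mapping cone}\label{sec:bc}

In this section $\D$ is any self-adjoint regular operator on $X$. Let $\hat X=L^2(\R_+)^2\otimes X$, graded by $\Gamma=1\oplus(-1)$. The algebra $C_0(\R_+,\LL(X))$ acts on $\hat X$ by even operators.

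\subsection{Domains}

We first define the operator $\hD$ of \eqref{eq:bvp} on the algebraic tensor product $\W_0=C_c^\infty(\R_+)^2\odot\dom\D$, with no condition at $0$. It is convenient to use the coordinates $\xi_\pm=(\xi_1\pm i\xi_2)/\sqrt2$. In these, $\Gamma$ exchanges the two components,
\[
\hD=i\begin{pmatrix}\p_t&\D\\-\D&-\p_t\end{pmatrix},
\]
and the boundary condition in \eqref{eq:bvp} becomes
\[
b_P\xi:=\xi_-(0)+V\xi_+(0)=0.
\]
Integration by parts gives
\begin{equation}\label{eq:green}
\la\hD\xi|\zeta\ra-\la\xi|\hD\zeta\ra=i\la\xi_+(0)|\zeta_+(0)\ra-i\la\xi_-(0)|\zeta_-(0)\ra.
\end{equation}

Take the closure of $\{(\xi,\hD\xi,\xi(0)):\xi\in\W_0\}$ in $\hat X\oplus\hat X\oplus X^2$. Suppose $(0,\eta,x)$ lies in it. Then \eqref{eq:green} with $\zeta\in\W_0$ and $\zeta(0)=0$ shows that $\eta=0$, and a general $\zeta\in\W_0$ shows that $x=0$. So $\hD\xi$ and $\xi(0)\in X^2$ are well defined for $\xi$ in the set $\W$ of first components, and \eqref{eq:green} holds on $\W$.

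\begin{defn}
$\hD_P$ is the restriction of $\hD$ to $\{\xi\in\W:b_P\xi=0\}$.
\end{defn}

This operator is densely defined and odd, and it is symmetric by \eqref{eq:green}. Note that boundary values are only required to lie in $X$, not in $\dom|\D|^{1/2}$. This is why $P$ will need no regularity.

Call $g$ \emph{smooth} if $g\in C_c^\infty(\R_+)\odot\mathcal A_\D$. A smooth $g$ preserves $\W_0$ and has bounded commutator with $\hD$. It therefore preserves $\W$, and $(g\xi)(0)=g(0)\xi(0)$.

\subsection{The resolvent and self-adjointness}

Let $H,H'$ be Hilbert spaces. The functional calculus of $\D$ sends $k\in C_0(\R,\LL(H,H'))$ to an operator $k(\D):H\otimes X\to H'\otimes X$. This map is contractive and respects products and adjoints. If $k$ takes compact values and $a\in\fA_\D$, then $(1\otimes a)k(\D)$ is compact, as one sees by approximating $k$ by elementary tensors.

Fix $\mu\ge1$. For $\lambda\in\R$ put $\Lambda=(\lambda^2+\mu^2)^{1/2}$ and $z_\mu(\lambda)=\lambda/(\Lambda+\mu)$. Consider first the scalar case $X=\C$, $\D=\lambda$. The $L^2$-solutions of $(\hD-i\mu)\xi=0$ are the multiples of
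\[
k_\mu(\lambda)=e^{-t\Lambda}\begin{pmatrix}z_\mu(\lambda)\\1\end{pmatrix}.
\]
On the whole line, $\hD-i\mu$ has an inverse of norm $\Lambda^{-1}$, with integral kernel
\[
\frac{i}{2\Lambda}\begin{pmatrix}\mu-\varepsilon\Lambda&\lambda\\-\lambda&\mu+\varepsilon\Lambda\end{pmatrix}e^{-\Lambda|t-t'|},\qquad\varepsilon=\operatorname{sgn}(t-t').
\]
Let $r_\mu(\lambda)$ be its compression to $L^2(\R_+)^2$. For $t=0<t'$ the kernel is
\[
\frac{i}{1+z_\mu^2}\begin{pmatrix}1\\-z_\mu\end{pmatrix}\begin{pmatrix}1&z_\mu\end{pmatrix}e^{-\Lambda t'}.
\]
Both $k_\mu$ and $r_\mu$ are norm continuous in $\lambda$ and vanish at infinity. Returning to a general $\D$, we may thus define
\[
Z_\mu=z_\mu(\D),\qquad K_\mu=k_\mu(\D):X\to\hat X,\qquad R^0_\mu=r_\mu(\D):\hat X\to\hat X.
\]
These depend norm continuously on $\mu$. We drop the subscript when $\mu$ is fixed.

\begin{lemma}\label{lem:model}
The ranges of $K$ and $R^0$ lie in $\W$, and
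\begin{align*}
(\hD-i\mu)Kx&=0,& (Kx)(0)&=\begin{pmatrix}Z\\1\end{pmatrix}x,\\
(\hD-i\mu)R^0\eta&=\eta,& (R^0\eta)(0)&=i\begin{pmatrix}1\\-Z\end{pmatrix}(1+Z^2)^{-1}K^*\Gamma\eta.
\end{align*}
For $g\in C_0(\R_+,\fA_\D)$ the operators $gK$ and $gR^0$ are compact.
\end{lemma}

\begin{proof}
Let $x=f(\D)x'$ with $f\in C_c(\R)$, and let $\eta=\eta'\otimes x$. Then $Kx$ and $R^0\eta$ have the form $k(\D)x'$ with $k\in C_c(\R,H^1(\R_+)^2)$. Approximate $k$, uniformly in the $H^1$-norm, by elements of $C_c^\infty(\R_+)^2\odot C_c(\R)$ supported in a fixed compact set of $\lambda$. This shows that $k(\D)x'\in\W$, and that $\hD$ and the boundary value may be computed separately for each $\lambda$. So the formulas hold for these $x$ and $\eta$. Such vectors span dense submodules and the right-hand sides are bounded, so the general case follows from the definition of $\W$.

For the last claim it suffices to take $g=\varphi\otimes a$ with $\varphi\in C_c^\infty(\R_+)$. Then $\varphi k_\mu(\lambda)$ has rank at most one, and $\varphi r_\mu(\lambda)$ is compact by Rellich's lemma.
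\end{proof}

Let $P$ be elliptic. By Lemma \ref{lem:ell}(2), the operators $1+VZ_\mu=V(V+Z_\mu)$ and $1+Z_\mu V$ have inverses of norm at most $\kappa$, for all $\mu\ge1$.

\begin{prop}\label{prop:sa}
If $P$ is elliptic, then $\hD_P$ is self-adjoint and regular, and $R_\mu=(\hD_P-i\mu)^{-1}$ is given by
\begin{equation}\label{eq:krein}
R=R^0-iK(1+VZ)^{-1}(V-Z)(1+Z^2)^{-1}K^*\Gamma.
\end{equation}
For every smooth $g$,
\begin{equation}\label{eq:comm}
[g,R]=R[\hD,g]R+iK(1+VZ)^{-1}[V,g(0)](1+ZV)^{-1}K^*\Gamma.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:model}, $b_PK=1+VZ$ and $b_PR^0=i(V-Z)(1+Z^2)^{-1}K^*\Gamma$. So the right side of \eqref{eq:krein} maps into $\dom\hD_P$ and is a right inverse of $\hD_P-i\mu$. Conjugating by $\Gamma$ shows that $\hD_P+i\mu$ is onto as well. A densely defined symmetric operator with these properties is closed, self-adjoint and regular \cite[Lemmas 9.7, 9.8]{L}.

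Since $1-Z(1+VZ)^{-1}(V-Z)=(1+ZV)^{-1}(1+Z^2)$, formula \eqref{eq:krein} gives
\[
(R\eta)_+(0)=i(1+ZV)^{-1}K^*\Gamma\eta.
\]
Every $\xi\in\W$ satisfies
\[
\xi=R(\hD-i\mu)\xi+K(1+VZ)^{-1}b_P\xi,
\]
because the difference of the two sides is in the kernel of $\hD_P-i\mu$. Take $\xi=gR\eta$. Then $(\hD-i\mu)\xi=g\eta+[\hD,g]R\eta$ and $b_P\xi=[V,g(0)](R\eta)_+(0)$, which gives \eqref{eq:comm}.
\end{proof}

\subsection{The Kasparov module}

The boundary term in \eqref{eq:comm} is only $O(\mu^{-1})$ in norm, which is not integrable. The following estimate replaces absolute convergence.

\begin{lemma}\label{lem:square}
For $1\le m<n$ and any norm continuous family $C_\mu\in\LL(X)$,
\[
\Big\|\int_m^nK_\mu C_\mu K_\mu^*\,d\mu\Big\|\le2\pi\sup_\mu\|C_\mu\|.
\]
\end{lemma}

\begin{proof}
Each Riemann sum is a product of a row, a diagonal matrix and the adjoint of the row. So it suffices to treat $C_\mu=1$, and by the functional calculus it suffices to do so for $\D=\lambda$. For $\eta\in L^2(\R_+)^2$,
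\[
|\la k_\mu(\lambda)|\eta\ra|\le\sqrt2\int_0^\infty e^{-\mu t}|\eta(t)|\,dt.
\]
The Laplace transform has norm $\sqrt\pi$ on $L^2(\R_+)$. Hence $\int_m^n|\la k_\mu(\lambda)|\eta\ra|^2d\mu\le2\pi\|\eta\|^2$.
\end{proof}

Put $\hat G=\frac2\pi\arctan(\hD_P)$.

\begin{prop}\label{prop:ess}
Let $P$ be elliptic and $g\in C_0(\R_+,\fA_\D)$. Then $gf(\hD_P)$ is compact for all $f\in C_0(\R)$, and
\begin{equation}\label{eq:ess}
\operatorname{dist}\big([g,\hat G],\K(\hat X)\big)\le4\kappa^2\,\|[V,g(0)]\|.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:krein} and Lemma \ref{lem:model}, $gR_1$ is compact. The functions $f$ with $gf(\hD_P)$ compact form a closed ideal of $C_0(\R)$, which contains a nowhere vanishing function. This proves the first claim.

Both sides of \eqref{eq:ess} are continuous in $g$, so we may take $g$ smooth. Let
\[
\hat G_m=\frac1\pi\int_1^m(R_\mu+R_\mu^*)\,d\mu.
\]
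The functions $\int_1^m\lambda(\lambda^2+\mu^2)^{-1}d\mu$ converge to $\arctan\lambda$ boundedly and locally uniformly. So $\hat G_m\to\hat G$ strongly. Each $[g,\hat G_m]$ is compact by the first claim. Apply \eqref{eq:comm} to $g$ and $g^*$, and use $\|R_\mu\|\le\mu^{-1}$ and Lemma \ref{lem:square}. For $n>m$ this gives
\[
\|[g,\hat G_n-\hat G_m]\|\le\frac{2}{\pi m}\|[\hD,g]\|+4\kappa^2\|[V,g(0)]\|.
\]
The bound passes to the strong limit $n\to\infty$. Now let $m\to\infty$.
\end{proof}

It follows that $(\hat X,\hat G)$ satisfies Kasparov's conditions for the $C^*$-algebra
\[
\fM(\D,P)=\{g\in C_0(\R_+,\fA_\D):[g(0),P]=0\}.
\]
So any $*$-homomorphism $\psi:C\to\fM(\D,P)$, with $C$ separable, defines a class $[\D,P,\psi]\in KK(C,B)$. The usual bounded transform of $\hD_P$ gives the same class, since it differs from $\hat G$ by a $C_0$-function of $\hD_P$.

\begin{cor}\label{cor:class}
Let $(X,\D)$ be an odd unbounded Kasparov $A$-$B$-module, and let $P$ be elliptic and commute with $F$. Then the bounded transform of $\hD_P$ defines a class $[\hD_P]\in KK(M(F,A),B)$.
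\end{cor}

\begin{rems*}
(1) If the elements of $F$ acting in $\mathcal A_\D$ are dense in $F$, then the smooth elements are dense in $M(F,A)$. In that case $(\hat X,\hD_P)$ is itself an unbounded Kasparov module.

(2) Suppose that $P$ commutes with $\D$. Then $\W_0\cap\dom\hD_P$ is a core. Indeed, the vectors $f(\D)\xi$ with $f\in C_c(\R)$ and $\xi\in\dom\hD_P$ form a core. Let $\xi_n\in\W_0$ approximate $\xi$ as in the definition of $\W$. In the original coordinates put $x_n=(P\oplus(1-P))f(\D)\xi_n(0)$, so that $x_n\to0$ and $\D x_n\to0$. If $\varphi\in C_c^\infty(\R_+)$ and $\varphi(0)=1$, then $f(\D)\xi_n-\varphi\otimes x_n$ satisfies the boundary condition and tends to $f(\D)\xi$ in the graph norm.

Thus in the setting of \cite{CPR} our operator is the one constructed there. The module in \cite{CPR} has a further summand $\ker\D$, for extended solutions. The mapping cone acts on it as zero, so the two $KK$-classes agree.
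\end{rems*}

\begin{lemma}\label{lem:htpy}
\begin{enumerate}
\item Let $P_r$, $r\in[0,1]$, be a norm continuous path of elliptic projections, and let $\psi_r:C\to\fM(\D,P_r)$ be pointwise norm continuous. Then $[\D,P_r,\psi_r]$ is independent of $r$.
\item Let $P$ be elliptic and let $\psi:C\to\fM(\D,P)$ take values in $C_0(\R_+,\K(X))$. Then $[\D,P,\psi]=[0,P,\psi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the construction to the $C([0,1],B)$-module $C([0,1],X)$. By \eqref{eq:krein} it commutes with evaluation at each $r$, and so produces a homotopy.

In (1) use the constant family $\D$. The projection $(P_r)$ is elliptic for it, and its algebra $\fA$ contains $C([0,1],\fA_\D)$. In (2) use the self-adjoint regular operator $(r\D)_{r\in[0,1]}$. The projection $P$ is elliptic for it by Lemma \ref{lem:ell}(2), and constant families in $\K(X)$ are compact.
\end{proof}

\section{Equality of the boundary class and the extension class}\label{sec:main}

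If a projection $P$ commutes with $A$ modulo compact operators, let $\tau_P:A\to\QQ(PX)$ be the Toeplitz extension, which sends $a$ to the class of $PaP$. If $P$ also commutes with $F$, then $\rho_P(f)=Pf$ is a lift of $\tau_P|_F$. We can now state the main result.

\begin{thm}\label{thm:main}
Let $F\subset A$ and $B$ be separable $C^*$-algebras and $(X,\D)$ an odd unbounded Kasparov $A$-$B$-module. Let $P$ be an elliptic projection commuting with $F$.
\begin{enumerate}
\item In $KK(M(F,A),B)$ we have
\[
[\hD_P]=-[\tau_\D,\sigma_P].
\]
For every partial isometry $v\in M_k(A)$ with $v^*v,vv^*\in M_k(F)$,
\[
\la[v],[\hD_P]\ra=-\Index\big(vv^*P\chi vP:v^*vP(X)\to vv^*P(X)\big)\in K_0(B).
\]
\item Suppose also that $[P,a]$ is compact for all $a\in A$, as holds for $P\in\operatorname{Gr}(\D)$. Then $[\hD_P]=-[\tau_P,\rho_P]$. For every partial isometry $v\in M_k(A^\sim)$ with $v^*v,vv^*\in M_k(F^\sim)$,
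\[
\la[v],[\hD_P]\ra=-\Index\big(PvP:v^*vP(X)\to vv^*P(X)\big)\in K_0(B).
\]
\end{enumerate}
\end{thm}

\begin{rems*}
(1) By the second remark after Corollary \ref{cor:class}, part (2) contains \cite[Theorem 5.1]{CPR}.

(2) The pairing with a unitary depends only on the restriction of $[\hD_P]$ to the suspension $SA=C_0((0,\infty),A)$. That restriction determines $[\hD_P]$ only up to $\ev^*KK(F,B)$. The theorem says which lift is selected by the boundary condition.
\end{rems*}

The proof has three steps: a model operator, projections which commute with $A$ modulo compact operators, and the general case.

\subsection{The model computation}

For a projection $Q$ put
\[
I_Q=\{g\in C_0(\R_+,\K(X)):[g(0),Q]=0\},
\]
and define $\ev_Q:I_Q\to\K(QX)$ by $\ev_Q(g)=Qg(0)$.

\begin{lemma}\label{lem:compact}
If $Q$ is elliptic and $\iota:I_Q\to\fM(\D,Q)$ is the inclusion, then $[\D,Q,\iota]=-\ev_Q^*[QX]$.
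\end{lemma}

\begin{proof}
Every projection is elliptic for the bounded operator $-1$. Applying Lemma \ref{lem:htpy}(2) to $\D$ and to $-1$, we may assume that $\D=-1$. On each of $QX$ and $(1-Q)X$ the operator $\hD_Q$ is then a scalar operator tensored with the identity.

For $\xi\in H^1(\R_+)$ we have $\|(\p_t-1)\xi\|^2=\|\xi'\|^2+\|\xi\|^2+|\xi(0)|^2$. So $\p_t-1$ is bounded below by $1$, and the spectrum of $\hD_Q$ meets $(-1,1)$ at most in $0$. The kernel of $-\p_t-1$ is spanned by $e^{-t}$. In the original coordinates, therefore,
\[
\ker\hD_Q=\{(0,e^{-t}x):x\in QX\}.
\]
This is a copy of $QX$ in odd degree. Let $\Phi=\operatorname{sgn}(\hD_Q)$, with $\operatorname{sgn}0=0$. Then $1-\Phi^2$ is the projection onto the kernel, and $\Phi-\hat G$ is a $C_0$-function of $\hD_Q$. So $(\hat X,\Phi)$ represents $[\D,Q,\iota]$.

We claim that $(\hat X,\Phi)$ is a Kasparov module for the larger algebra
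\[
\bar I=\{g\in C([0,\infty],\K(X)):[g(0),Q]=0\}.
\]
This algebra is spanned by $I_Q$ and the elements $g=\varphi\otimes k$, where $k$ is compact and $\varphi$ is smooth, zero near $0$ and one near $\infty$. For such $g$ the operator $g(1-\Phi^2)$ is clearly compact. Also $g$ preserves $\dom\hD_Q$, and $[\hD,g]$ is a constant matrix times $\varphi'\otimes k$. Hence $[g,R_\mu]=R_\mu[\hD,g]R_\mu$ is compact, with norm $O(\mu^{-2})$. So $g$ commutes modulo compact operators with $\hat G$ and with all $C_0$-functions of $\hD_Q$, and hence with $\Phi$. This proves the claim.

The maps $g\mapsto g(\min(\,\cdot\,,r))$, $r\in[0,\infty]$, form a homotopy between the identity of $\bar I$ and the map sending $g$ to the constant function $g(0)$. The constant functions in $\bar I$ commute with $\Phi$. After the homotopy, our module is thus the sum of a degenerate module and $\ker\hD_Q$, on which $g$ acts as $Qg(0)$.
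\end{proof}

\subsection{Excision}

Let $Q$ be elliptic and commute with $A$ modulo compact operators. We do not assume that it commutes with $F$. Let $N_Q$ be the separable $C^*$-algebra of pairs
\[
(T,g)\in C_0(\R_+,\LL(X))\oplus C_0(\R_+,A),\qquad T(t)\equiv\phi(g(t))\ \text{for all }t,\quad[T(0),Q]=0.
\]
There are $*$-homomorphisms
\[
\psi:N_Q\to\fM(\D,Q),\ \ (T,g)\mapsto T,\qquad\quad \pi:N_Q\to C_{\tau_Q},\ \ (T,g)\mapsto(QT(0),g).
\]

\begin{prop}\label{prop:exc}
$[\D,Q,\psi]=-\pi^*\epsilon_{\tau_Q}$ in $KK(N_Q,B)$.
\end{prop}

\begin{proof}
The sequence $0\to I_Q\to N_Q\to C_0(\R_+,A)\to0$ is exact, and has the completely positive contractive section $g\mapsto(QgQ+(1-Q)g(1-Q),g)$. By excision it suffices to compare the two classes on $I_Q$. There $\pi$ is $\ev_Q$ followed by the inclusion $\K(QX)\subset C_{\tau_Q}$. So $\pi^*\epsilon_{\tau_Q}$ restricts to $\ev_Q^*[QX]$, and Lemma \ref{lem:compact} applies.
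\end{proof}

Take $Q=P$ and pull back along $M(F,A)\to N_P$, $g\mapsto(\phi\circ g,g)$. This gives the first statement of Theorem \ref{thm:main}(2). The second then follows from Proposition \ref{prop:index}.

\subsection{Completing the proof of Theorem \ref{thm:main}}

We rotate a general elliptic $P$ into the Grassmannian. Since $\operatorname{Gr}(\D)$ may be empty, we first double the module. Put
\[
X'=X\oplus X,\qquad\D'=\D\oplus(-\D),\qquad\phi'=\phi\oplus0,\qquad P'=P\oplus(1-P).
\]
Then $P'$ is elliptic for $\D'$. The class $[\hD_P]$ is unchanged, because the algebra acts as zero on the new summand. Consider the isometries $X\to X'$ given by
\[
J=\begin{pmatrix}c\\s\end{pmatrix},\qquad J_P=\begin{pmatrix}P\\1-P\end{pmatrix}.
\]
We have $J_PJ_P^*=P'$. The projection $Q=JJ^*$ satisfies
\[
V_Q:=2Q-1=\begin{pmatrix}G&\Delta\\\Delta&-G\end{pmatrix},
\]
so $Q\in\operatorname{Gr}(\D')$. As $J^*\phi'(a)J=cac$, the isometry $J$ identifies $\tau_\D$ with $\tau_Q$.

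\emph{The rotation.} The operator $J^*J_P=L_P$ is invertible by Lemma \ref{lem:ell}(3), and so $\|P'-Q\|<1$. With $V'=2P'-1$, it follows that $-1$ is not in the spectrum of the unitary $V_QV'$. Write $V_QV'=e^{2i\Theta}$, where $\Theta\in C^*(1,P',Q)$ is self-adjoint and $\|\Theta\|<\pi/2$. Conjugation by $V'$ inverts $V_QV'$, so $\Theta$ anticommutes with $V'$. For $r\in[0,1]$ put
\[
W_r=e^{ir\Theta},\qquad P_r=W_rP'W_r^*.
\]
Then $2P_r-1=e^{2ir\Theta}V'$, so $P_0=P'$ and $P_1=Q$. Moreover
\[
2P_r-1+V_Q=(e^{2ir\Theta}+e^{2i\Theta})V'
\]
is invertible. Since $Q\in\operatorname{Gr}(\D')$, Lemma \ref{lem:ell}(1) shows that every $P_r$ is elliptic.

Next, $QP'+(1-Q)(1-P')=\frac12(1+V_QV')=W_1\cos\Theta$, and $\cos\Theta$ is positive, invertible and commutes with $P'$. Hence
\[
L_P=(J^*W_1J_P)(J_P^*\cos\Theta\,J_P)
\]
is the polar decomposition of $L_P$, and $U_P=J^*W_1J_P$. Thus $W_1^*J=J_PU_P^*$, and
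\begin{equation}\label{eq:sigma}
J^*W_1\phi'(f)W_1^*J=U_PPfU_P^*=\sigma_P(f),\qquad f\in F.
\end{equation}

\emph{The homotopy.} Both $P'$ and $Q$ commute with $\phi'(F)$ modulo compact operators, and so does $W_r$. For $g\in M(F,A)$ put $g_r(t)=g(\max(t-r,0))$ and
\[
\psi_r(g)(t)=\begin{cases}W_{r-t}\,\phi'(g(0))\,W_{r-t}^*,&0\le t\le r,\\ \phi'(g(t-r)),&t\ge r.\end{cases}
\]
Then $\psi_r(g)(t)\equiv\phi'(g_r(t))$, and $\psi_r(g)(0)$ commutes with $P_r$. So $\psi_r$ is a continuous path of $*$-homomorphisms $M(F,A)\to\fM(\D',P_r)$. Lemma \ref{lem:htpy}(1) gives $[\hD_P]=[\D',Q,\psi_1]$.

The map $\psi_1$ factors through $N_Q$ by $g\mapsto(\psi_1(g),g_1)$. By Proposition \ref{prop:exc} and \eqref{eq:sigma}, $-[\hD_P]$ is therefore the pull-back of $\epsilon_{\tau_\D}$ along $g\mapsto(\sigma_P(g(0)),g_1)$. Replacing $g_1$ by $g_r$ gives a homotopy to the map defining $[\tau_\D,\sigma_P]$. This proves the equality of classes in part (1).

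\emph{The index.} Put $p=v^*v$ and $q=vv^*$. Apply Proposition \ref{prop:index} with $T_v=\chi v$, and conjugate by $U_P$. We find that $-\la[v],[\hD_P]\ra$ is the index of
\[
qPU_P^*\,\chi v\,U_PPp:pP(X)\to qP(X).
\]
By Lemma \ref{lem:split} this operator agrees, modulo compact operators, with
\[
(qh^{-1/2}q)\,(qP\chi vP)\,(ph^{-1/2}p).
\]
The outer factors are positive and invertible on $qP(X)$ and $pP(X)$ respectively, so they do not affect the index. The proof of Theorem \ref{thm:main} is complete.\qed

\medskip
The dependence on the boundary condition is now explicit.

\begin{cor}\label{cor:AD}
If $P_0$ and $P_1$ are elliptic and commute with $F$, then
\[
[\hD_{P_1}]-[\hD_{P_0}]=\ev^*[\sigma_{P_0},\sigma_{P_1}].
\]
If $P_j\in\operatorname{Gr}(\D)$, then $\sigma_{P_j}$ may be replaced here by $f\mapsto P_jf$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:rel}. For $P\in\operatorname{Gr}(\D)$ we have $\tau_\D=\tau_P\oplus0$, so part (2) of the theorem may be used in place of part (1).
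\end{proof}

\section{Applications}\label{sec:app}

\subsection{Every class is a boundary problem}

Conditional expectations exist in the examples of \cite{CPR,CNNR,AR}. In their presence, the classes of Theorem \ref{thm:main} exhaust the $KK$-group.

\begin{thm}\label{thm:onto}
Suppose there is a conditional expectation of $A$ onto $F$. Then every element of $KK(M(F,A),B)$ equals $[\hD_P]$ for some odd unbounded Kasparov $A$-$B$-module $(X,\D)$ and some elliptic projection $P$ commuting with $F$.
\end{thm}

Extend the expectation to $E:A^\sim\to F^\sim$. Let $\Xi$ be the Hilbert $F^\sim$-module obtained from $A^\sim$ with the inner product $E(a^*b)$. If $F$ acts on a Hilbert $B$-module $H$, then $A$ acts on $\Ind H=\Xi\otimes_{F^\sim}H$. The map $j:x\mapsto1\otimes x$ is an adjointable isometry commuting with $F$. So, as a representation of $F$, $H$ is a direct summand of $\Ind H$.

\begin{lemma}\label{lem:allrel}
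Every $x\in KK(M(F,A),B)$ is the class of a relative extension.
\end{lemma}

\begin{proof}
The argument parallels the exact sequence of \cite{MT}. We use that $\tau\mapsto\epsilon_\tau|_{SA}$ is a natural isomorphism from the group $\operatorname{Ext}(A,B)^{-1}$ of semisplit extensions onto $KK(SA,B)$ \cite[Sections 17.6, 19.5]{Bl}.

Choose $\tau$ corresponding to $x|_{SA}$. The inclusion $SF\subset M(F,A)$ factors through $C_0(\R_+,F)$, so $\tau|_F$ is zero in $\operatorname{Ext}(F,B)^{-1}$. Thus $\tau|_F\oplus\dot\rho$ lifts to a $*$-homomorphism, for some representation $\rho$ of $F$. After adding the induced representation $\Ind\rho$ to $\tau$, we may assume that $\tau|_F$ itself has such a lift $\sigma$.

Now $x-[\tau,\sigma]$ vanishes on $SA$. By exactness it lies in $\ev^*KK(F,B)$. It therefore equals $\ev^*[\rho_0,\rho_1]$ for two representations which agree modulo compact operators \cite[Section 17.6]{Bl}. Write $(\Ind\rho_1)|_F=\rho_1\oplus\rho_2$, and let $\tau'$ be $\Ind\rho_1$ modulo compact operators. By Lemma \ref{lem:rel},
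\[
\ev^*[\rho_0,\rho_1]=[\tau',\rho_0\oplus\rho_2]-[\tau',\rho_1\oplus\rho_2]=[\tau',\rho_0\oplus\rho_2].
\]
Hence $x=[\tau\oplus\tau',\sigma\oplus\rho_0\oplus\rho_2]$.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $F$ act on $H$ and $H'$, and let $w:H\to H'$ be adjointable with $wf\equiv fw$ for $f\in F$. Then there is an adjointable $\tilde w:\Ind H\to\Ind H'$ with $\tilde wa\equiv a\tilde w$ for $a\in A$, and $j^*\tilde wj\equiv w$.
\end{lemma}

\begin{proof}
Passing to $H\oplus H'$ and taking a corner, we may assume $H=H'$. For $\xi\in\Xi$ put $\theta_\xi x=\xi\otimes x$, so that $j=\theta_1$. By \cite{CoS}, \cite[Section 18.3]{Bl}, there is a $w$-connection: an operator $w'$ on $\Ind H$ with $w'\theta_\xi\equiv\theta_\xi w$ and $(w')^*\theta_\xi\equiv\theta_\xi w^*$ for all $\xi$.

Let $A_1$ be the closed span of the operators $\theta_\xi\theta_\eta^*$, and let $A_2$ be the $C^*$-algebra generated by $[w',A]$. Both are separable. Since $a\theta_\xi=\theta_{a\xi}$, we have $[A,A_1]\subset A_1$, and $A_2A_1$ consists of compact operators. Kasparov's technical theorem \cite[Section 12.4]{Bl} then gives an operator $M$ such that $MA_2$, $(1-M)A_1$ and $[M,A]$ consist of compact operators. Take $\tilde w=Mw'$. It commutes with $A$ modulo compact operators. As $jj^*\in A_1$, we have $j^*\tilde wj\equiv j^*w'j\equiv w$.
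\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
By Lemma \ref{lem:allrel} it suffices to realise $-[\tau,\sigma]$, where $(\tau,\sigma)$ is a relative extension on a module $Y$. The Stinespring construction \cite[Chapter 5]{L} gives a unital representation of $A^\sim$ on a module $X_0$, and an isometry $w:Y\to X_0$ such that $w^*aw$ lifts $\tau(a)$. Since $\tau$ is multiplicative, $ww^*$ commutes with $A$ modulo compact operators. In particular $w\sigma(f)\equiv fw$. Choose $\tilde w:\Ind Y\to\Ind X_0$ as in Lemma \ref{lem:conn}.

The relation $w^*j^*\tilde wj\equiv1$ writes the identity as a product of four maps. They alternately intertwine $A$ modulo compact operators and intertwine $F$ exactly. We shorten this product to two factors by Higman's linearisation trick. Put
\[
Y'=Y\oplus\Ind X_0,\qquad X=\Ind Y\oplus X_0\oplus\Ind X_0.
\]
Let $(\tau',\sigma')$ be the sum of $(\tau,\sigma)$ and the representation of $A$ on $\Ind X_0$. By Lemma \ref{lem:rel} it has the same class as $(\tau,\sigma)$. Define $\alpha:Y'\to X$ and $\beta:X\to Y'$ by
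\[
\alpha(y,\eta)=(jy,\,j^*\eta,\,\eta),\qquad\beta(\zeta,x,\eta)=(w^*x,\,\eta-\tilde w\zeta).
\]
Then $\alpha$ intertwines $\sigma'$ with the action of $F$. Modulo compact operators, $\beta$ intertwines the action of $A$ with $\tau'$. Also $\alpha^*\alpha\ge1$, $\beta\beta^*\ge1$ and
\[
\beta\alpha=\begin{pmatrix}0&w^*j^*\\-\tilde wj&1\end{pmatrix}\equiv
\begin{pmatrix}1&w^*j^*\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\tilde wj&1\end{pmatrix}.
\]
Put $\alpha_1=\alpha(\alpha^*\alpha)^{-1/2}$ and $\beta_1=(\beta\beta^*)^{-1/2}\beta$. These have the same intertwining properties as $\alpha$ and $\beta$. Let $\mathfrak C$ be the commutant of $\tau'(F)$ in $\QQ(Y')$, and let $\gamma\in\mathfrak C$ be the image of $\beta_1\alpha_1$. By the factorisation, $\gamma$ is invertible and is connected to $1$ through invertible elements of $\mathfrak C$.

The projection $P=\alpha_1\alpha_1^*$ commutes with $F$, and $Q=\beta_1^*\beta_1$ commutes with $A$ modulo compact operators. Apply the construction of Baaj and Julg \cite{BJ}, \cite[Section 17.11]{Bl} to the unital Kasparov module $(X,2Q-1)$. It gives an odd unbounded Kasparov module $(X,\D)$ with $G\equiv2Q-1$. Since $\gamma$ is invertible, $\|\dot P-\dot Q\|<1$. Hence $V+G\equiv2(P+Q-1)$ is Fredholm, and $P$ is elliptic.

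It remains to identify the class. The isometry $\beta_1^*$ shows that $[\tau',\sigma']=[\tau_\D,\beta_1^*\sigma'\beta_1]$. On the other hand $\sigma_P=(U_P\alpha_1)\sigma'(U_P\alpha_1)^*$. Compress to the ranges of the isometries $U_P\alpha_1$ and $\beta_1^*$. This shows that $[\sigma_P,\beta_1^*\sigma'\beta_1]\in KK(F,B)$ is represented by $(Y'\oplus Y',\sigma'\oplus\sigma')$, with $\beta_1U_P\alpha_1$ as the operator from the even to the odd part. Since $\chi\equiv Q$, we have $U_PP\equiv QPh^{-1/2}$. So the image of $\beta_1U_P\alpha_1$ in $\mathfrak C$ is the unitary $\gamma|\gamma|^{-1}$. This is connected to $1$, so the module is operator homotopic to a degenerate one. Lemma \ref{lem:rel}(3) and Theorem \ref{thm:main} now give
\[
[\hD_P]=-[\tau_\D,\sigma_P]=-[\tau',\sigma']=-[\tau,\sigma].\qedhere
\]
\end{proof}

We do not know whether the conditional expectation can be dispensed with. The boundary conditions outside the Grassmannian cannot.

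\begin{prop}\label{prop:hopf}
Let $F=C(S^2)\subset A=C(S^3)$ be given by the Hopf fibration. There is an element of $KK(M(F,A),\C)$ which has the form $[\hD_P]$, but not for any $(X,\D)$ and $P$ such that $P$ commutes with $A$ modulo compact operators.
\end{prop}

\begin{proof}
Let $u$ be a unitary generating $K_1(A)=\Z$. There is an exact sequence $0\to K_1(A)\to K_0(M(F,A))\to K_0(F)=\Z^2$. So $[u]$ is a non-zero element of the finitely generated free group $K_0(M(F,A))$. By the universal coefficient theorem, some $x\in KK(M(F,A),\C)$ has $\la[u],x\ra\ne0$. Averaging over the fibres is a conditional expectation, so $x$ has the form $[\hD_P]$ by Theorem \ref{thm:onto}.

Suppose $P$ commutes with $F$, and with $A$ modulo compact operators. By Theorem \ref{thm:main}(2) it suffices to show that $\Index(PuP)=0$. For this we may assume that $A$ acts unitally. The operator $PuP$ commutes with $F$, so its kernel and cokernel are spanned by joint eigenvectors of $F$. The index is thus the sum of the indices on the joint eigenspaces $X_y$, $y\in S^2$. Each $X_y$ is invariant under $P$ and $A$, and $A$ acts on it through restriction to the fibre over $y$. That fibre is null-homotopic in $S^3$, so the restriction of $u$ to it is homotopic to $1$. Every term of the sum is therefore zero.
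\end{proof}

\subsection{Cuntz--Pimsner algebras}

Knowing the class, and not only its pairings, lets us decide when it is invertible.

\begin{prop}\label{prop:equiv}
In the situation of Theorem \ref{thm:main}(2), suppose that $PX$ is full. Let
\[
\mathcal T=\{(T,a)\in\LL(PX)\oplus A:T\equiv PaP\}
\]
be the Toeplitz algebra. Then $[\hD_P]$ is a $KK$-equivalence if and only if the map $F\to\mathcal T$, $f\mapsto(Pf,f)$, is one.
\end{prop}

\begin{proof}
The class $[PX]$ is a Morita equivalence, so $\epsilon_{\tau_P}$ is invertible. By Theorem \ref{thm:main}(2), $[\hD_P]$ is invertible exactly when $M(F,A)\to C_{\tau_P}$ is a $KK$-equivalence. This map is part of a morphism of semisplit exact sequences, from $0\to SA\to M(F,A)\to F\to0$ to $0\to SA\to C_{\tau_P}\to\mathcal T\to0$, which is the identity on $SA$. Apply the five lemma to $KK^*(C,\,\cdot\,)$ for all separable $C$.
\end{proof}

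Let $\mathcal E$ be a full Hilbert $F$-module with an injective left action of $F$ by compact operators, and let $\mathcal F=\bigoplus_{n\ge0}\mathcal E^{\otimes n}$ be its Fock module. The Cuntz--Pimsner algebra $\mathcal O_{\mathcal E}$ is defined by the extension $0\to\K(\mathcal F)\to\mathcal T_{\mathcal E}\to\mathcal O_{\mathcal E}\to0$. The inclusion $F\subset\mathcal T_{\mathcal E}$ is a $KK$-equivalence \cite[Theorem 4.4]{Pi}. Proposition \ref{prop:equiv} thus gives the following.

\begin{cor}\label{cor:CP}
Let $(X,\D)$ be an odd unbounded Kasparov $\mathcal O_{\mathcal E}$-$F$-module, and let $P\in\operatorname{Gr}(\D)$ commute with $F$. Suppose that a unitary isomorphism $PX\cong\mathcal F$ of $F$-bimodules identifies $\tau_P$ with the defining extension. Then $[\hD_P]\in KK(M(F,\mathcal O_{\mathcal E}),F)$ is a $KK$-equivalence.
\end{cor}

The hypothesis holds for the modules of \cite{RRS,GMR} used in \cite{AR}. So the $KK$-equivalence in the main theorem of \cite{AR} does not require the coefficient algebra to be in the bootstrap class.

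It also holds for any circle action on a separable algebra $A$ whose spectral subspaces $A_n$ satisfy $\overline{A_1A_1^*}=\overline{A_1^*A_1}=A_0=F$. Here $A\cong\mathcal O_{A_1}$ by \cite{AEE}, $\D$ is the generator of the action on $X=\bigoplus_{n\in\Z}A_n$, and $PX=\bigoplus_{n\ge0}A_n$ is the Fock module. The isomorphism $K_0(M(F,A))\cong K_0(F)$, found in \cite[Section 6]{CPR} for locally finite graphs without sinks or sources, is thus an instance of a $KK$-equivalence which needs neither nuclearity nor the universal coefficient theorem.

\end{document}
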